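\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Prescribing Tverberg partitions inside a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n=(d+1)(r-1)+1$, and write $n=a_1+\cdots+a_r$ with integers $a_i\le d+1$. White proved that some set of $n$ points in $\RR^d$ has parts of sizes $a_1,\ldots,a_r$ in all of its Tverberg partitions. We give a simpler proof. The points are placed on the faces of a simplex so that each facet misses exactly $r$ of them, and a single pigeonhole observation then forces the sizes of the parts.
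\end{abstract}

\section{Introduction}

Let $d,r$ be positive integers, and put $n=T(d,r)=(d+1)(r-1)+1$. A \emph{Tverberg partition} of $n$ points in $\RR^d$ is a partition into $r$ parts whose convex hulls share a point. Tverberg \cite{tverberg} showed that one always exists. Perles asked whether the sizes of the parts can be dictated by a suitable choice of the points (see \cite[Section 4.1]{survey}), and White \cite{white} gave the following answer.

\begin{thm}[White]
Suppose that the integers $a_1,\ldots,a_r$ are at most $d+1$ and add up to $n=T(d,r)$. Then there is an $n$-point set $X\subset\RR^d$ such that the parts of every Tverberg partition of $X$ have sizes $a_1,\ldots,a_r$, in some order.
\end{thm}

\begin{rmk}
White's proof has four stages. It locates the Tverberg point using $2d$ half-spaces, separates $r$ special points using one more linear functional, bounds the size of each part from below by a sign analysis, and sums these bounds to obtain equalities. Below, all coordinates are nonnegative and each is positive at exactly $r$ points. One observation about such a coordinate then determines the parts, with no need to find the Tverberg point or to estimate any sizes. The only other ingredient is a routine perturbation that separates repeated points.
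\end{rmk}

Section 2 describes the points and Section 3 proves the theorem. A closing subsection, which the proof does not use, recovers White's count of the Tverberg partitions.

\section{Construction}

We identify $\RR^d$ with the hyperplane $y_0+\cdots+y_d=1$ in $\RR^{d+1}$. It contains the simplex whose vertices are the standard basis vectors $e^0,\ldots,e^d$.

The numbers $d+1-a_i$ are nonnegative and have sum $r(d+1)-n=d$. So we can split $\{1,\ldots,d\}$ into disjoint, possibly empty, sets $B_1,\ldots,B_r$ with $|B_i|=d+1-a_i$. Let $Y$ consist of
\begin{itemize}
\item $r-1$ copies of the vertex $e^j$, for each $j=1,\ldots,d$;
\item the barycenter $b^i$ of the face with vertices $\{e^0\}\cup\{e^j:j\in B_i\}$, for each $i=1,\ldots,r$.
\end{itemize}
Coinciding points count as different members of $Y$, so $Y$ has $d(r-1)+r=n$ members. The set $X$ will be a small perturbation of $Y$.

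For $0\le j\le d$, let $C_j$ be the set of members whose $j$-th coordinate is positive. Thus $C_0=\{b^1,\ldots,b^r\}$, and for $j\ge1$ the set $C_j$ consists of the copies of $e^j$ and the one $b^i$ with $j\in B_i$. In particular,
\begin{equation}\label{eq:C}
\text{every $C_j$ has exactly $r$ members and meets $C_0$.}
\end{equation}

\begin{rmk}
The combinatorial pattern, namely $r$ special points, $d$ groups of $r-1$ points, and an assignment of the groups to the special points, is taken from \cite{white}. So are the suggestions to allow repeated points and to perturb. What differs is the placement in a simplex and the argument it permits. For $(a_1,\ldots,a_r)=(1,d+1,\ldots,d+1)$, our $Y$ is Sierksma's classical example, with $r-1$ points at each vertex and one at the center (see \cite[Section 1.2]{bln}). For $d=2$ and sizes $(3,2,2)$, the Tverberg partitions of $Y$ consist of a triangle and two of its medians.
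\end{rmk}

\section{Proof of Theorem 1}

\begin{lem}\label{lem:main}
In a Tverberg partition of $Y$, each part contains exactly one member of each of $C_0,\ldots,C_d$.
\end{lem}

\begin{proof}
Take a point $p$ common to the $r$ convex hulls, and write it as a convex combination of each part. Call a member \emph{used} if its coefficient is positive.

Suppose that some member of $C_j$ is used. No coordinates are negative, so $p_j>0$, and therefore each of the $r$ parts uses a member of $C_j$. Since $|C_j|=r$, \emph{each part contains exactly one member of $C_j$, and all of $C_j$ is used.}

Some member of $Y$ is used, so this observation applies to some $C_j$. By \eqref{eq:C} it then applies to $C_0$, and hence to every $C_j$.
\end{proof}

\begin{cor}\label{cor:sizes}
The parts of a Tverberg partition of $Y$ have sizes $a_1,\ldots,a_r$.
\end{cor}

\begin{proof}
By the lemma, each part contains exactly one $b^i$. Its other members are one copy of $e^j$ for each $j\in\{1,\ldots,d\}\setminus B_i$. Its size is thus $1+d-|B_i|=a_i$.
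\end{proof}

\begin{proof}[Proof of Theorem 1]
It remains to make the points distinct, which is a standard step (see, e.g., \cite[Section 4]{sarkaria}). If a partition of $Y$ is not Tverberg, its convex hulls are compact sets with no common point, so the same is true of their closed $\eps$-neighborhoods for small $\eps>0$. Choose one $\eps$ that works for all of these finitely many partitions. Move each member of $Y$ by at most $\eps$ within $\RR^d$, so as to obtain a set $X$ of $n$ distinct points. Each convex hull stays in the $\eps$-neighborhood of the old one, so no new Tverberg partition appears, and Corollary \ref{cor:sizes} holds for $X$ as well.
\end{proof}

Any sufficiently small perturbation into distinct points will do, so $X$ may also be taken in general position.

\subsection*{The number of Tverberg partitions of $X$}

White's sets have $[(r-1)!]^d$ Tverberg partitions, the number that appears in Sierksma's conjecture (see \cite[Section 4.1]{survey}). So do ours.

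\begin{prop}\label{prop:count}
For sufficiently small $\eps$, the number of Tverberg partitions of $X$ is $[(r-1)!]^d$.
\end{prop}

\begin{proof}
Call a partition of $Y$ \emph{rainbow} if it satisfies the conclusion of Lemma \ref{lem:main}. To form one, put $b^1,\ldots,b^r$ in different parts, and for each $j\ge1$ match the $r-1$ copies of $e^j$ with the $r-1$ points $b^i$ for which $j\notin B_i$. This can be done in $[(r-1)!]^d$ ways. We have seen that every Tverberg partition of $X$ comes from a rainbow partition, so only the converse is left.

Fix a rainbow partition $Y_1,\ldots,Y_r$, and consider the linear system
\[
\sum_{y\in Y_1}\lambda_y\,y=\cdots=\sum_{y\in Y_r}\lambda_y\,y,
\qquad \sum_{y\in Y_1}\lambda_y=1 .
\]
It has $n$ unknowns and $(r-1)(d+1)+1=n$ scalar equations. Let $s(y)$ be the number of nonzero coordinates of $y$; each of them equals $1/s(y)$. The $j$-th coordinate of the vector equations says exactly that $\lambda_y/s(y)$ is constant on $C_j$. By \eqref{eq:C}, the vector equations together say that it is constant on $Y$. Hence the system has a unique solution, and this solution is positive.

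By Cramer's rule, the system still has a positive solution after a small perturbation of the points. The coordinates of each perturbed point add up to $1$, so the vector equations force the coefficients in every part to add up to $1$. The perturbed parts therefore form a Tverberg partition.
\end{proof}

\begin{rmk}
Let $C_0,\ldots,C_d$ be any $r$-element sets that cover $\{1,\ldots,n\}$ and have a connected intersection graph, and place the $k$-th point at the barycenter of $\{e^j:k\in C_j\}$. With connectedness in place of \eqref{eq:C}, the arguments above show that the Tverberg partitions are exactly the rainbow ones, both before and after a small perturbation. The intervals $C_j=\{j(r-1)+1,\ldots,j(r-1)+r\}$ give the \emph{colorful} partitions, which Bukh, Loh and Nivasch \cite{bln} realized using stair-convexity. Their result is stronger in that it applies to all $n$-term subsequences of an arbitrarily long sequence.
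\end{rmk}

\begin{thebibliography}{BLN17}

\bibitem[BS18]{survey}
I. B\'ar\'any and P. Sober\'on, \emph{Tverberg's theorem is 50 years old: a survey}, Bull. Amer. Math. Soc. \textbf{55} (2018), 459--492.

\bibitem[BLN17]{bln}
B. Bukh, P.-S. Loh and G. Nivasch, \emph{Classifying unavoidable Tverberg partitions}, J. Comput. Geom. \textbf{8} (2017), 174--205; arXiv:1611.01078.

\bibitem[Sar97]{sarkaria}
K. S. Sarkaria, \emph{Sierksma's Dutch cheese problem}, preprint (1997), arXiv:math/9703208.

\bibitem[Tve66]{tverberg}
H. Tverberg, \emph{A generalization of Radon's theorem}, J. London Math. Soc. \textbf{41} (1966), 123--128.

\bibitem[Whi17]{white}
M. J. White, \emph{On Tverberg partitions}, Israel J. Math. \textbf{219} (2017), 549--553; arXiv:1508.07262.

\end{thebibliography}

\end{document}
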